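\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{The optimal heralded phase-insensitive squeezer\\
for pure, mixed, and entangled light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heralded noiseless linear amplifier is known to enhance the squeezing of a light mode without any knowledge of the squeezing angle. Here, we determine the best that any quantum operation can do at this task. For a squeezed vacuum, we find the exact trade-off between the output variance $v$ and the success probability $P$, which is reached by an explicit Laguerre filter in the Fock basis. At strong squeezing, $\ln(1/P)$ grows as $1/v$, while a noiseless amplifier with a sharp cutoff pays an extra factor of order $\ln(1/v)$. On mixed Gaussian states, the amplifier meets a noise floor. We show that a single copy can be squeezed arbitrarily far below this floor, at an optimal cost $\ln(1/P)\propto 1/v^2$ whose constant we calculate. The same approach gives the optimal fidelity with the ideally amplified state, as well as the lowest EPR variance that local operations can extract from a two-mode squeezed vacuum.
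\end{abstract}

\maketitle

\section{Introduction}

A device that has no phase reference must treat all field quadratures alike. If it is a deterministic linear amplifier, it adds noise to every one of them \cite{Caves}. Heralded devices are less constrained. The heralded noiseless linear amplifier (HNLA) of Ralph and Lund \cite{RL} acts as $g^{\hat n}$ with $g>1$. Gagatsos, Karpov, and Cerf \cite{GKC} showed that it turns a squeezed state of strength $r$ into one of strength $r'$, where
\begin{equation}
\tanh r'=g^2\tanh r ,
\end{equation}
whatever the squeezing angle. Since $g^{\hat n}$ is unbounded, they calculated the fidelity and success probability of its truncated version
\begin{equation}
\hat T_N=g^{\hat n-N}\sum_{n=0}^N\ket n\bra n .
\end{equation}
This leaves open the question of how good a phase-insensitive squeezer can be.

Related questions have been answered since. The action of the HNLA on general Gaussian states was derived in Ref.~\cite{Walk}. Limits on the probabilistic amplification of coherent states were obtained in Refs.~\cite{Pandey,McMahon}, where the truncation is replaced by the clipped filter
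\begin{equation}
\hat C_\nu=\min(1,g^{\hat n-\nu}),
\end{equation}
and the optimal fidelity of pure-state conversions is known for operations that preserve energy \cite{CY}. Squeezing has also been distilled by photon subtraction \cite{Grebien,Podo}. In particular, Fiur\'a\v sek, Grebien, and Schnabel \cite{FGS} gain 2.6~dB on one copy with the help of a phase-matched displacement, and optimize the success probability numerically within that scheme. To reach arbitrary squeezing or to undo losses, they iterate a Gaussification step on many copies. Heralding probabilities have likewise been optimized within Gaussian circuits with photon counting \cite{F26}. To our knowledge, the optimum of the quadrature noise over all operations has not been found.

In this paper, we find it. Let $P^*(v)$ be the highest probability with which the noise of a quadrature of unknown angle can be brought down to $v$. For a squeezed vacuum, we obtain $P^*(v)$ exactly for every $v$, together with a filter that reaches it. As $v\to0$,
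\begin{equation}
P^*(v)\asymp v^{-5/2}\,(\tanh r)^{\pi^2/(4v)},
\label{main1}
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. Here and in the $O$ terms, constants may depend on the input state. This exceeds the success probability of $\hat T_N$ and $\hat C_N$ by a factor that grows faster than any exponential of $1/v$. For a mixed Gaussian state with zero mean and principal variances $V<W$, we prove that
\begin{equation}
\lim_{v\to0}v^2\ln\frac1{P^*(v)}=\frac{VW-1}{W-V}\,\ln\frac{W+1}{W-1},
\label{main2}
\end{equation}
although no filter that preserves the photon number can bring $v$ close to zero.

In Section II, we reduce an arbitrary operation to a simple form and solve the problem for pure inputs. We also consider the fidelity criterion of Ref.~\cite{GKC}. In Section III, we turn to mixed states and to entangled states shared by two parties. We conclude in Section IV.

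\section{The optimal phase-insensitive squeezer}

\subsection{General heralded operations}

We use $\hat x=\hat a+\hat a^\dagger$ and $\hat p=i(\hat a^\dagger-\hat a)$, so that the vacuum variance is one and $\hat p^2=2\hat n+1-\hat a^2-\hat a^{\dagger2}$. The state $\rho$ has its low-noise axis along $\hat p$. The device receives $\rho_\theta=U_\theta\rho U_\theta^\dagger$, where $U_\theta=e^{i\theta\hat n}$ and $\theta$ is unknown. Its successful runs are described by any completely positive, trace non-increasing map $\mathcal E$ with a single-mode output. We define its success probability $P$ and noise $v$ by
\begin{align}
P&=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Tr\,\mathcal E(\rho_\theta),\nonumber\\
Pv&=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\Tr[\mathcal E(\rho_\theta)\,U_\theta\hat p^2U_\theta^\dagger].
\label{Pv}
\end{align}
Then $P^*(v)$ is the supremum of $P$ over all maps with noise at most $v$. If $\mathcal E$ commutes with phase shifts, as all the devices built below do, the integrands are constant. For a Gaussian input with zero mean, the output then has zero mean too, so $v$ is its variance at every angle.

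We start with the usual reduction to phase-covariant maps \cite{GS}. The average over $\theta$ removes the cross terms between different diagonals of each Kraus operator of $\mathcal E$. We may thus assume that each Kraus operator, which we call a branch, has the form
\begin{equation}
\hat K=\sum_n f_n\ket{n+k}\bra n
\end{equation}
for some integer $k$, with $f_n=0$ if $n+k<0$. Define
\begin{gather}
q_n=\rho_{nn},\qquad b_n=|f_n|\sqrt{q_n},\nonumber\\
c_n=\frac{|\rho_{n,n+2}|}{\sqrt{q_nq_{n+2}}}\le1,\qquad s_n=\sqrt{(n+1)(n+2)},
\end{gather}
with $c_n=1$ if the denominator vanishes. Since $\mathcal E$ does not increase the trace,
\begin{equation}
\sum_{\rm branches}b_n^2\le q_n\qquad\text{for all }n.
\label{budget}
\end{equation}
A branch contributes $\sum_nb_n^2$ to $P$. To $Pv$, it contributes at least
\begin{align}
E_k[b]&=\sum_n\big[(2n+2k+1)b_n^2-2c_ns_{n+k}b_nb_{n+2}\big]\nonumber\\
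&=\bra\phi\hat p^2\ket\phi+2\sum_n(1-c_n)s_{n+k}b_nb_{n+2},
\label{E}
\end{align}
where $\ket\phi=\sum_nb_n\ket{n+k}$. Equality holds if the $f_n$ and $\rho_{n,n+2}$ involved are nonnegative. All sums converge absolutely because our inputs have finite energy.

To deal with the shifts $k$, we need a property of the bare raising operator $\hat R=\sum_n\ket{n+1}\bra n$. For a vector $\ket\phi\ne0$ of finite energy,
\begin{equation}
\bra\phi\hat R^\dagger\hat p^2\hat R-\hat p^2\ket\phi
=2\sum_n\big[|\phi_n|^2-\delta_n\,{\rm Re}(\phi_n^*\phi_{n+2})\big],
\end{equation}
where $\delta_n=s_{n+1}-s_n=2\sqrt{n+2}/(\sqrt{n+1}+\sqrt{n+3})$. By the inequality between arithmetic and geometric means,
\begin{equation}
\delta_n^2<\frac{n+2}{\sqrt{(n+1)(n+3)}}<\frac{(n+2)^2}{(n+1)(n+3)} .
\end{equation}
It follows that
\begin{equation}
2\delta_n|\phi_n\phi_{n+2}|\le\frac{n+2}{n+1}|\phi_n|^2+\frac{n+2}{n+3}|\phi_{n+2}|^2 ,
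\end{equation}
strictly unless both amplitudes vanish. Summing over $n$ gives each $|\phi_n|^2$ a weight of at most $\frac{n+2}{n+1}+\frac n{n+1}=2$. Hence
\begin{equation}
\bra\phi\hat R^\dagger\hat p^2\hat R\ket\phi>\bra\phi\hat p^2\ket\phi ,
\label{shift}
\end{equation}
that is, moving a state up the Fock ladder always increases its noise.

\subsection{Squeezed vacuum at the input}

Let $t=\tanh r\in(0,1)$. The squeezed vacuum has variance $V=(1-t)/(1+t)$ and reads $\sum_j\sqrt{q_{2j}}\ket{2j}$, with
\begin{equation}
q_{2j}=\sqrt{1-t^2}\;\omega_jt^{2j},\qquad\omega_j=4^{-j}\binom{2j}j .
\end{equation}
We note that $(2j+1)\omega_j=(2j+2)\omega_{j+1}=\sum_{i\le j}\omega_i$. A vector $\ket\chi=\sum_j\sqrt{\omega_j}\,y_j\ket{2j}$ with real $y_j$ therefore satisfies
\begin{equation}
\bra\chi\hat p^2\ket\chi=\sum_j(2j+1)\,\omega_j\,(y_j-y_{j+1})^2 .
\label{dirichlet}
\end{equation}
For any positive sequence $u_j$, we may bound $2y_jy_{j+1}$ by $(u_{j+1}/u_j)y_j^2+(u_j/u_{j+1})y_{j+1}^2$, as in the ground-state proof of Hardy inequalities. This gives
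\begin{gather}
\bra\chi\hat p^2\ket\chi\ge\sum_j\frac{(Hu)_j}{u_j}\,\omega_jy_j^2,\label{hardy}\\
(Hu)_j=(2j+1)(u_j-u_{j+1})+2j(u_j-u_{j-1}),\label{H}
\end{gather}
with equality if $y\propto u$. We will use this for vectors of finite energy and sequences $u$ that end in a geometric tail, so the sums converge absolutely.

Fix $0<\lambda\le1-t$. The solution of $H\ell=\lambda\ell$ with $\ell_0=1$ is the normalized Laguerre polynomial \cite{Szego}
\begin{equation}
\ell_j=\frac{L_j^{(-1/2)}(\lambda/2)}{L_j^{(-1/2)}(0)}
=\sum_{i=0}^j\frac{j!}{(j-i)!}\frac{(-2\lambda)^i}{(2i)!}.
\label{ell}
\end{equation}
Summing $\omega_i(H\ell)_i$ over $i\le j$ yields
\begin{equation}
\ell_j-\ell_{j+1}=\lambda\,\bar\ell_j,\qquad
\bar\ell_j=\frac{\sum_{i\le j}\omega_i\ell_i}{\sum_{i\le j}\omega_i}.
\label{flux}
\end{equation}
If all $\ell_j$ were positive, these decrements would be at least $\lambda/(2j+1)$ and their sum would diverge, which is absurd. Hence there is a smallest index $M$ such that $\ell_{M+1}\le t\ell_M$, and $\ell_j/t^j$ is positive and increasing up to $j=M$. We can thus define a physical filter $\hat F_\lambda=\sum_nf_n\ket n\bra n$ by
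\begin{equation}
f_{2j}=f_{2j+1}=\begin{cases}t^{M-j}\,\ell_j/\ell_M,&j\le M,\\ 1,&j\ge M.\end{cases}
\label{filter}
\end{equation}
It acts as an HNLA of gain $t^{-1/2}$, which would squeeze infinitely, tapered by the window $\ell_j$ and clipped at its first maximum.

To prove that it is optimal, set $u_j=f_{2j}t^j$ and $d_j=\lambda-(Hu)_j/u_j$. Clearly $d_j=0$ for $j<M$. For $j>M$, we find $d_j=e_j$, where
\begin{equation}
e_j=\lambda-(1-t)+2j(1-t)^2/t .
\label{e}
\end{equation}
At the junction, the equation $H\ell=\lambda\ell$ and the definition of $M$ give
\begin{align}
d_M&=(2M+1)(t-\ell_{M+1}/\ell_M)\ge0,\nonumber\\
e_M-d_M&=2M(1/t-\ell_{M-1}/\ell_M)\ge0,
\label{junction}
\end{align}
where the last expression is zero if $M=0$. The sequence $d_j$ is therefore \emph{nonnegative and nondecreasing}.

Now take any branch, and let $j_k=\max(0,\lceil-k/2\rceil)$, so that $b_{2j}=0$ for $j<j_k$. Its vector is $\ket\phi=\hat R^{k+2j_k}\ket\chi$, with $k+2j_k\ge0$ and $\ket\chi=\sum_jb_{2j+2j_k}\ket{2j}$. Using Eqs.~(\ref{E}), (\ref{shift}), (\ref{hardy}), and then $d_j\le d_{j+j_k}$, we get
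\begin{equation}
E_k[b]\ge\sum_j(\lambda-d_j)b_{2j+2j_k}^2\ge\sum_j(\lambda-d_j)b_{2j}^2 .
\end{equation}
We sum over the branches and use Eq.~(\ref{budget}) together with $d_j\ge0$. Every operation then obeys
\begin{equation}
P\,(\lambda-v)\le\sum_jd_j\,q_{2j}.
\label{bound}
\end{equation}
The filter $\hat F_\lambda$ saturates each step, since its output has $y\propto u$ and since $f_{2j}=1$ wherever $d_j\ne0$. Its success probability and variance are
\begin{equation}
P_\lambda=\sum_jf_{2j}^2q_{2j},\qquad
v_\lambda=\lambda-\frac1{P_\lambda}\sum_jd_jq_{2j}<\lambda .
\label{curve}
\end{equation}
By Eq.~(\ref{bound}), any operation with $v\le v_\lambda$ has $P\le P_\lambda$.

It remains to check that all target variances are covered. The filter is continuous in $\lambda$. Indeed, $M$ is locally constant unless $\ell_{M+1}=t\ell_M$. In that case, the first line of Eq.~(\ref{junction}) also applies at $M+1$ and gives $\ell_{M+2}<t\ell_{M+1}$, because $e_{M+1}>0$. Nearby values of $\lambda$ then have index $M$ or $M+1$, and the two filters coincide at the tie. Moreover, $\hat F_{1-t}$ is the identity, while $v_\lambda\to0$ as $\lambda\to0$. Thus $v_\lambda$ takes every value in $(0,V]$.

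In summary, \emph{for every squeezed vacuum and every target variance, one of the filters (\ref{filter}) is optimal among all quantum operations, and the exact trade-off is $P^*(v_\lambda)=P_\lambda$.} For $\lambda=1-t$, Eq.~(\ref{bound}) reads $P(1-t-v)\le1-t-V$, so no deterministic operation lowers the noise.

As an illustration, take the example of Ref.~\cite{GKC}, namely 4~dB of squeezing ($V=0.398$), $g=1.1$, and $N=2$, with $P\simeq0.7$. Equation~(\ref{dirichlet}) shows that the output of $\hat T_2$ has $v=0.56$, so it is actually noisier than the input. The optimal filter at $P=0.71$ has $M=1$, for which
\begin{align}
P&=1-q_0(1-f_0^2),\nonumber\\
Pv&=V-q_0\big[(1-t)^2-(f_0-t)^2\big],
\end{align}
giving $v=0.345$. Such a filter only attenuates the vacuum and is still a clipped amplifier. The taper matters for larger $M$, as we show next.

\subsection{Limit of strong squeezing}

Let $\lambda\to0$. Since $0\le j^i-j(j-1)\cdots(j-i+1)\le i^2j^{i-1}$, Eq.~(\ref{ell}) gives
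\begin{equation}
\ell_j=\cos\sqrt{2j\lambda}+O(\lambda)
\label{cos}
\end{equation}
uniformly for bounded $j\lambda$. As $\ell_0,\dots,\ell_M$ are positive, $2M\lambda<4$ for small $\lambda$. By Eq.~(\ref{flux}), they also decrease, so $(1-t)\ell_M\le\ell_M-\ell_{M+1}\le\lambda$. Comparing with Eq.~(\ref{cos}), we obtain
\begin{equation}
2M=\frac{\pi^2}{4\lambda}+O(1).
\end{equation}
Next, $\ell_j\ge1/2$ for $j\le M/4$, and these indices carry a fixed fraction of $\sum_{j\le M}\omega_j\asymp M^{1/2}$. Hence $\bar\ell_{M-1}\asymp1$ and $\sum_{j\le M}\omega_j\ell_j^2\asymp M^{1/2}$. The inequality $(1/t-1)\ell_M>\ell_{M-1}-\ell_M=\lambda\bar\ell_{M-1}$ now shows that $\ell_M\asymp\lambda$. Therefore
\begin{equation}
P_\lambda\asymp\lambda^{-2}M^{1/2}t^{2M},\qquad
\sum_jd_jq_{2j}=O(M^{1/2}t^{2M}).
\end{equation}
It follows that $v_\lambda=\lambda-O(\lambda^2)$, or $1/v_\lambda=1/\lambda+O(1)$. This proves Eq.~(\ref{main1}).

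Joint processing of a fixed number $m$ of copies with the same unknown angle cannot improve the exponent. Their state is a superposition with one component for each total photon number, so it can be treated as a pure single-mode state with $q_{2j}=O(j^{m/2-1}t^{2j})$. The proof of Eq.~(\ref{bound}) only used that the input has even photon numbers, and choosing $\lambda=v+v^2$ gives
\begin{equation}
P=O\big(v^{-2-m/2}\,t^{\pi^2/(4v)}\big).
\end{equation}
This bounds every Gaussification protocol on $m$ copies that has no reference for the squeezing angle.

Let us compare with $\hat T_N$ and $\hat C_N$, allowing any gain and any even cutoff $N=2J$. Put $\tau=g^2t$. Up to a factor, their output has $y_j=\tau^j$ for $j\le J$ and $0\le y_{j+1}\le ty_j$ for $j\ge J$. Its squared norm is at most $(2J+1)\omega_J\max(1,\tau^{2J})/(1-t^2)$. Keeping only the term $j=J$ in Eq.~(\ref{dirichlet}), we get
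\begin{equation}
v\ge(1-t)^2(1-t^2)\min(1,\tau^{2J}).
\end{equation}
A small $v$ thus requires $\tau<1$ and $\tau^{2J}=O(v)$. Since $y_j/\tau^j$ is nonincreasing, the mean photon number is at most that of the ideal output, $\tau^2/(1-\tau^2)$. The uncertainty relation then gives $1/v\le4\langle\hat n\rangle+2\le4/(1-\tau^2)$. Together, these bounds force $\tau\to1$ and $J\ge[1-o(1)]\ln(1/v)/(4v)$. Finally, $P\le(2J+1)(t/\tau)^{2J}/(1-t^2)$, so
\begin{equation}
\ln\frac1{P_{\rm HNLA}}\ge[1-o(1)]\,\frac{\ln(1/v)}{2v}\,\ln\frac1t .
\end{equation}
The optimal value is $(\pi^2/4v)\ln(1/t)$ to leading order. \emph{However its gain and cutoff are tuned, the HNLA misses the optimal exponent by an unbounded factor}, because of the noise created at its cutoff. A similar sine-shaped window, constrained by the input amplitudes, appears in phase estimation with abstention \cite{Gendra}.

\subsection{Coherent squeezed states at the input}

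We now adopt the criterion of Ref.~\cite{GKC}, which also applies to displaced states. Let $\ket\psi$ be a pure input such that $g^{\hat n}\ket\psi$ is normalizable, and let $\ket{\psi'}$ be the normalized result, with photon-number distribution $q'_n\propto g^{2n}q_n$. The fidelity $F$ is defined like $v$ in Eq.~(\ref{Pv}), with $\ket{\psi'}\bra{\psi'}$ in place of $\hat p^2$. For real $\nu\ge0$, set
\begin{equation}
h_n=\min(1,g^{\nu-n}),\qquad A_k=\sum_{n:\,q_n>0}h_n\,q'_{n+k}.
\end{equation}
By the Cauchy--Schwarz inequality, a branch contributes to $PF$ at most
\begin{equation}
\Big(\sum_nb_n\sqrt{q'_{n+k}}\Big)^2\le A_k\sum_n\frac{b_n^2}{h_n}.
\end{equation}
For $k<0$, we have $A_k\le A_0$ because $h_n$ is nonincreasing. For $k>0$, the same holds for a squeezed vacuum, since $q'_{n+k}\le q'_n$ for even $n$. For any other input, $A_k\le1-q'_0$ and $A_0\ge1-\sum_{n>\nu}q'_n$, so it holds as soon as
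\begin{equation}
\sum_{n>\nu}q'_n\le q'_0 .
\label{cond}
\end{equation}
A coherent squeezed state has $q_0'>0$ and meets this condition for all large enough $\nu$. Summing over branches with Eq.~(\ref{budget}), we obtain
\begin{equation}
F\le A_0\Big[1+\frac1P\sum_nq_n\Big(\frac1{h_n}-1\Big)\Big].
\end{equation}
The right-hand side decreases with $P$. The filter $\hat C_\nu$ attains it, since it has $b_n\propto h_n\sqrt{q'_n}$ and $f_n=1$ wherever $h_n<1$.

Thus, \emph{no operation that succeeds at least as often as $\hat C_\nu$ has a higher fidelity, for all squeezed vacua with $g^2t<1$ and for all inputs obeying Eq.~(\ref{cond}).} In the above example, $\hat C_2$ gives $F=0.998$ at $P=0.714$, compared with $F=0.969$ in Ref.~\cite{GKC}. The filter itself is known \cite{Pandey,McMahon,CY}. What we add is its optimality on these inputs against all operations, including those that add or remove photons. Together with Sec.~II~C, this shows that the best imitation of the HNLA is not the best squeezer.

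\section{Mixed and entangled inputs}

For a pure squeezed vacuum, changing the photon number brings no advantage, and every gain must be paid for in probability. We will see that both statements fail as soon as the state is mixed. We then examine the two-mode state that was used in Ref.~\cite{GKC} to discuss causality.

\subsection{A noise floor for mixed states}

Let $\rho$ be Gaussian with zero mean and principal variances $\langle\hat p^2\rangle=V<W=\langle\hat x^2\rangle$, where $VW>1$. It is a squeezed thermal state, so it has full rank. In particular, $q_n>0$ and $c_n<1$ for all $n$.

Consider first the channel that measures the photon-number parity and applies $\hat R^\dagger$ if the result is odd. It is trace preserving and phase insensitive. Since $\hat p^2$ commutes with the parity, Eq.~(\ref{shift}) shows that it strictly lowers the noise of any finite-energy state with some odd population. In view of Sec.~II~B, \emph{a Gaussian state with zero mean and $V<W$ can have its noise lowered deterministically, at an unknown angle, if and only if it is mixed.}

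To study heralded operations, we define
\begin{equation}
\mu=\frac{W-1}{W+1},\qquad\kappa=\frac{V-1}{V+1},
\end{equation}
which satisfy $|\kappa|<\mu<1$. The Husimi function is given by $e^{|\alpha|^2}\bra\alpha\rho\ket\alpha=q_0\exp[\mu({\rm Re}\,\alpha)^2+\kappa({\rm Im}\,\alpha)^2]$, with $q_0^2=(1-\mu)(1-\kappa)$. For $0<z<1/\mu$, the operator $z^{\hat n/2}\rho z^{\hat n/2}$ is therefore proportional to the Gaussian state with parameters $z\mu$ and $z\kappa$, in agreement with Ref.~\cite{Walk}. For a squeezed input, the ideal HNLA ($z=g^2$) thus diverges before the variance can drop below
\begin{equation}
V_*=\frac{\mu+\kappa}{\mu-\kappa}=\frac{VW-1}{W-V}.
\end{equation}
For instance, a squeezed vacuum sent through a line of transmittance $\eta$ has $V_*=(1-\eta)\tanh r$.

The same number controls the coherences at large $n$. Taking the trace of $z^{\hat n/2}\rho z^{\hat n/2}$ with $1$ and with $\hat a^2$, and using $\langle\hat a^2\rangle=(\langle\hat x^2\rangle-\langle\hat p^2\rangle)/4$, we find
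\begin{align}
\sum_nq_nz^n&=q_0\,[(1-\mu z)(1-\kappa z)]^{-1/2},\nonumber\\
\sum_ns_n\rho_{n,n+2}z^n&=\frac{q_0(\mu-\kappa)/2}{[(1-\mu z)(1-\kappa z)]^{3/2}} .
\end{align}
The only singularity of smallest modulus is $z=1/\mu$. Put $w=1-\mu z$, $\beta=\kappa/(\mu-\kappa)$, and $C=q_0\sqrt{\mu/(\mu-\kappa)}$. The two functions become $C[w(1+\beta w)]^{-1/2}$ and $(C\mu/2)[w(1+\beta w)]^{-3/2}$. The coefficients of $z^n$ in $w^{-3/2}$, $w^{-1/2}$, and $w^{1/2}$ are $\mu^n\omega_n$ times $2n+1$, $1$, and $-1/(2n-1)$, respectively. Darboux's method \cite{Szego} allows us to expand in $w$ term by term, so that
\begin{align}
q_n&=C\mu^n\omega_n\Big[1+\frac\beta{4n}+O(n^{-2})\Big],\nonumber\\
s_n\rho_{n,n+2}&=C\mu^{n+1}\omega_n\Big[n+\frac12-\frac{3\beta}4+O(n^{-1})\Big].
\label{darboux}
\end{align}
We insert $s_n=n+3/2+O(1/n)$ and $\omega_{n+2}/\omega_n=1-1/n+O(n^{-2})$, and note that $1+2\beta=V_*$. The result is
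\begin{equation}
c_n=1-\frac{V_*}{2n}+O(n^{-2}).
\label{cn}
\end{equation}

This implies that a floor exists for every operation whose branches all have $k=0$, including $\hat T_N$, $\hat C_\nu$, and $\hat F_\lambda$. Indeed, $\gamma=\inf_n2(1-c_n)s_n$ is positive, and Eq.~(\ref{E}) gives
\begin{equation}
E_0[b]\ge\sum_n\big[(\sqrt{n+1}\,b_n-\sqrt{n+2}\,b_{n+2})^2+\gamma b_nb_{n+2}\big].
\end{equation}
The first term in the bracket is at least $b_n^2/12$ if $b_{n+2}\le b_n/2$, and the second is at least $\gamma b_n^2/2$ otherwise. Hence $v\ge\min(1/12,\gamma/2)$, however small $P$ may be.

\subsection{Squeezing below the floor}

The way around the floor can be read from Eq.~(\ref{E}). The defect $1-c_n$ is fixed by the input photon number, while its weight $s_{n+k}$ is fixed by the output photon number. We should therefore select a window far up the Fock ladder and move it down to the vacuum. A related use of highly excited levels occurs in the phase-insensitive purification of coherent states \cite{YM}.

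For a small target $v$, choose
\begin{equation}
N=\Big\lceil\frac{V_*}{v^2}+\frac1v\Big\rceil,\qquad D=\Big\lceil\frac{10}v\ln\frac1v\Big\rceil .
\end{equation}
Let $\ket\phi$ be the squeezed vacuum of variance $v/2$, truncated at $D$ photons and renormalized. Before truncation, it has $\phi_m^2\le e^{-vm}$ and $\langle\hat a^2\rangle=1/(2v)-v/8$. The truncation changes $\langle\hat n\rangle$ and $\langle\hat a^2\rangle$ by $O(v^7)$ only. Our device has the single Kraus operator
\begin{equation}
\hat K=\epsilon\sum_{m=0}^D\frac{\phi_m}{\sqrt{q_{N+m}}}\,\ket m\bra{N+m},
\label{device}
\end{equation}
where $\epsilon^2=\min_{m\le D}q_{N+m}$, so that $\|\hat K\|\le1$ and $P=\epsilon^2$. The coherences involved are positive by Eq.~(\ref{darboux}), so Eq.~(\ref{E}) gives its noise exactly. Using Eq.~(\ref{cn}), this noise is at most
\begin{equation}
\frac v2+O(v^7)+\frac{V_*/N+O(N^{-2})}{2v}\le v-\frac{v^2}{2V_*}+O(v^3),
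\end{equation}
which is below $v$ for small $v$. From Eq.~(\ref{darboux}),
\begin{equation}
\ln(1/P)=(N+D)\ln(1/\mu)+O(\ln(1/v)).
\label{ach}
\end{equation}

We now show that no operation does substantially better. Let $N$ be any large integer, $c=\max_{n\le N}c_n$, and $\lambda_N=\sqrt{1-c^2}$. Since every $c_n<1$, Eq.~(\ref{cn}) gives $\lambda_N^2=V_*/N+O(N^{-2})$. For $k>0$, Eqs.~(\ref{E}) and (\ref{shift}) imply $E_k[b]\ge E_0[b]$, so it is enough to bound $E_k$ for $k\le0$. We split $b$ into its parts $b^<$ on $n\le N$ and $b^>$ on $n>N$. They are coupled only by the terms $n=N-1$ and $n=N$, where $s_{n+k}\le N+2$. As $E_k[b^>]\ge0$, we have
\begin{equation}
E_k[b]\ge E_k[b^<]-(N+2)\sum_{n\ge N-1}b_n^2 .
\end{equation}
Replacing $c_n$ by $c$ can only lower $E_k[b^<]$, and turns it into an expectation value of
\begin{equation}
2\hat n+1-c(\hat a^2+\hat a^{\dagger2})=\frac{1-c}2\hat x^2+\frac{1+c}2\hat p^2\ge\lambda_N .
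\end{equation}
Thus $E_k[b^<]\ge\lambda_N\sum_{n\le N}b_n^2$. Summing over branches and using $\lambda_N\le1$, we obtain
\begin{equation}
P(\lambda_N-v)\le(N+3)\sum_{n\ge N-1}q_n .
\end{equation}
For $N=\lfloor V_*/v^2-1/v\rfloor$, we have $\lambda_N-v\ge v^2/(2V_*)-O(v^3)$. Hence $\ln(1/P)\ge N\ln(1/\mu)-O(\ln(1/v))$.

Combining this with Eq.~(\ref{ach}), we conclude that \emph{one copy of any mixed Gaussian state with zero mean and $V<W$ can be squeezed arbitrarily strongly at an unknown angle, at the optimal cost}
\begin{equation}
\ln\frac1{P^*(v)}=\frac{V_*\ln(1/\mu)}{v^2}+O\Big(\frac1v\ln\frac1v\Big).
\label{mixed}
\end{equation}
This proves Eq.~(\ref{main2}). The floor of the HNLA reappears as the coefficient of the cost. Note that we never assumed $V<1$: anisotropic classical noise is enough to reveal the angle.

\subsection{Squeezing an entangled state by local operations}

Finally, let Alice and Bob share the state $\sqrt{1-t^2}\sum_jt^j\ket{j}\ket{j}$. They may use any local operations and classical communication (LOCC) with finite-energy outputs, and we now allow them a phase reference. When they declare success, they want a small EPR variance
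\begin{equation}
v=\tfrac14\big[{\rm Var}(\hat x_A-\hat x_B)+{\rm Var}(\hat p_A+\hat p_B)\big],
\end{equation}
whose initial value is $(1-t)/(1+t)$.

We use two known facts about a pure state with Schmidt coefficients $y_0\ge y_1\ge\cdots$. First, its EPR variance is at least $\sum_j(j+1)(y_j-y_{j+1})^2$, which is the value for $\sum_jy_j\ket j\ket j$ \cite{Giedke}. Second, no tail sum $\sum_{j\ge i}y_j^2$ increases on average under LOCC \cite{Vidal}.

The first expression is Eq.~(\ref{dirichlet}) with $\omega_j$ replaced by 1 and the coefficient $2j$ replaced by $j$. With the same replacements, Eqs.~(\ref{hardy}), (\ref{H}), and (\ref{flux})--(\ref{junction}) hold with the same proofs. Now $\ell_j=L_j(\lambda)$ is the ordinary Laguerre polynomial, and the filter is
\begin{equation}
f_j=\begin{cases}t^{M-j}L_j(\lambda)/L_M(\lambda),&j\le M,\\1,&j\ge M,\end{cases}
\label{eprfilter}
\end{equation}
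where $M$ is the first index with $L_{M+1}(\lambda)\le tL_M(\lambda)$. The sequence $d_j$ is again nonnegative and nondecreasing.

Any protocol can be refined so that its outcomes are pure states. Each has an EPR variance of at least $\lambda-\sum_jd_jy_j^2$, and the variance of their mixture is at least the average of their variances. Furthermore, $\sum_jd_jy_j^2$ is a nonnegative combination of tail sums, so its average over all outcomes, including failures, cannot exceed its initial value. Therefore
\begin{equation}
P(\lambda-v)\le(1-t^2)\sum_jd_jt^{2j},
\end{equation}
with equality when Bob applies the filter (\ref{eprfilter}). As before, \emph{these filters give the exact trade-off between EPR variance and success probability over all LOCC protocols}, for every target variance.

For small $\lambda$, the power series of $L_j$ gives $\ell_j=\mathrm J_0(2\sqrt{j\lambda})+O(\lambda)$ in place of Eq.~(\ref{cos}). Let $\zeta\simeq2.405$ be the first zero of this Bessel function. The argument of Sec.~II~C yields $M=\zeta^2/(4\lambda)+O(1)$, $\ell_M\asymp\lambda$, $P_\lambda\asymp\lambda^{-2}Mt^{2M}$, and $v_\lambda=\lambda-O(\lambda^2)$. Hence
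\begin{equation}
P^*(v)\asymp v^{-3}\,t^{\zeta^2/(2v)} .
\end{equation}
None of this threatens causality. Bob's filter is a bounded operator, so his heralded state and its probability depend only on his reduced state, as was verified for the ideal HNLA in Ref.~\cite{GKC}.

\section{Conclusion}

We have found the ultimate performance of heralded phase-insensitive squeezing. On a squeezed vacuum, the best device is a Laguerre filter, and the cost $\ln(1/P)$ of reaching a variance $v$ grows as $1/v$. The HNLA, once clipped, is optimal only for the different task of imitating its own ideal output. On mixed Gaussian states, the HNLA stops at a noise floor, while a device that removes photons goes through it at the optimal cost (\ref{mixed}). For a two-mode squeezed vacuum, a filter on one side outperforms or equals every LOCC protocol.

These results have limits. The filters that minimize the noise depend on the input variances, though not on the angle. For mixed states, our optimum is asymptotic, and for displaced states we have only optimized the fidelity. The success probabilities at strong squeezing are also very small, and our bounds show that this cannot be avoided. It would be interesting to find optical circuits for the filters with small $M$, and to extend the LOCC result to lossy entangled states.

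\end{document}
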